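\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Simplicial Volume Vanishing]{A Short Proof of Simplicial Volume Vanishing for Positive Scalar Curvature and Spin Universal Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ma, Wang, Xie, Yu, and Zhu: on a closed oriented manifold with positive scalar curvature and spin universal cover, all components of the $\Ah$-class have Poincar\'e duals of simplicial norm zero. In particular, the simplicial volume is zero. We twist the Dirac operator by a line bundle over a Grassmann algebra and invert it by the maximum principle. The only index theory needed is the classical local index theorem.
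\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

By the theorem of Lichnerowicz \cite{Li}, the $\Ah$-genus obstructs positive scalar curvature on closed spin manifolds. Gromov \cite[\S\,3.A]{G86}, \cite[\S\,3.13]{G23} proposed an obstruction of a different kind:
\begin{equation}\label{conj}
\parbox{0.8\textwidth}{\centering\textit{a closed oriented manifold of nonzero simplicial volume carries no metric of positive scalar curvature.}}
\end{equation}
Ma-Wang-Xie-Yu-Zhu \cite{MWXYZ1} established \eqref{conj} when the universal cover is spin, in a form that also contains the theorem of Lichnerowicz. The purpose of this paper is to give a simpler proof of their result.

\subsection{Main results}

Homology and cohomology have real coefficients. The \emph{simplicial norm} $\|\alpha\|_{\ell^1}$ of a homology class $\alpha$ is the infimum of $\sum_i|r_i|$ over the singular cycles $\sum_ir_i\sigma_i$ in that class. The \emph{simplicial volume} of a closed oriented manifold $M$ is $\|[M]\|_{\ell^1}$. We write $\Ah^{[k]}(TM)$ for the part of degree $k$ of the $\Ah$-class, and also for its Chern-Weil form.

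\begin{theo}[{\cite[Theorem 1.1]{MWXYZ1}}]\label{main}
Let $M$ be a closed oriented Riemannian manifold of dimension $m$ with positive scalar curvature. If the universal cover $\Mt$ is spin, then
\begin{equation}
\big\|\Ah^{[k]}(TM)\cap[M]\big\|_{\ell^1}=0\qquad\text{for all }0\leqslant k\leqslant m.
\end{equation}
The case $k=0$ says that $M$ has zero simplicial volume.
\end{theo}

For the simplicial volume, the curvature hypothesis can be relaxed.

\begin{coro}[{\cite[Corollary 1.2]{MWXYZ1}}]\label{cor}
A closed oriented manifold of positive dimension with nonnegative scalar curvature has zero simplicial volume whenever its universal cover is spin, for instance when it is aspherical.
\end{coro}

\subsection{Techniques and related work}

\subsubsection{Known proofs}

The proof in \cite{MWXYZ1} rests on the quantitative index theorem of Ma-Yu \cite{MY}, which refines the higher index theorem of Connes-Moscovici \cite{CM}. That theorem represents $\Ah(TM)\cap[M]$ by cycles built from an index idempotent of finite propagation. The cycles are then made small by large time heat kernel estimates and a Fourier cutoff, whose error has to be balanced against the volume growth of $\Mt$. Earlier, Wang-Xie-Yu \cite{WXY} proved a vanishing theorem for the $\ell^1$-higher index under a curvature bound that depends on the growth of the fundamental group.

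Stronger theorems have since been obtained by longer arguments. The OpenAI preprint \cite{OAI} proves rational inessentiality with no spin hypothesis, which gives the case $k=0$. Ma-Wang-Xie-Yu-Zhu \cite{MWXYZ2} prove that all higher $\Ah$-genera vanish, which implies Theorem \ref{main}. Both papers construct auxiliary parameter manifolds and deform the metric by solving nonlinear elliptic equations. We neither use nor recover these results.

\subsubsection{Our approach}

By duality, we have to show that $\Ah^{[k]}(TM)\cap[M]$ pairs to zero with each bounded cocycle $\phi$ of $\pi_1(M)$. There are three steps.
\begin{enumerate}
\item We write $\phi$ as a Chern character form of a single line bundle on $\Mt$. Its connection form $a$ is bounded and takes nilpotent values in a commutative Banach algebra.
\item For the twisted Dirac operator $D_a$, the first few terms of the heat expansion give a kernel $k_t$ that almost commutes with $D_a$. By the local index theorem, its supertrace tends to a nonzero multiple of the pairing.
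\item By the maximum principle, the Dirac operator is invertible on bounded sections. So is its nilpotent perturbation $D_a$. A kernel that almost commutes with an invertible odd operator has small supertrace.
\end{enumerate}
Thus we need no higher index theorem, no index idempotent, no functional calculus, and no estimate for large time or for volume growth. Besides the local index theorem and basic linear elliptic theory, the proof uses Gromov's results on bounded cohomology \cite{G82}, as does \cite{MWXYZ1}.

\subsubsection{Sources of the ideas}

Twisting by a trivial line bundle on $\Mt$ whose connection is invariant only up to gauge is an idea of Gromov \cite{G91}. Mathai \cite{Ma} applied it to positive scalar curvature and classes of degree two. Grassmann coefficients make it available in every even degree. This is in the spirit of the description of cyclic cocycles as traces on nilpotent extensions by Cuntz-Quillen \cite{CQ}, and of Lott's superconnection proof \cite{Lo} of the higher index theorem. The supertrace argument goes back to McKean-Singer \cite{MS} and, on coverings, to Atiyah \cite{At}.

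From \cite{MWXYZ1} we take the insight that the Lichnerowicz formula should be used pointwise. There it gives heat kernel domination as in Hess-Schrader-Uhlenbrock \cite{HSU}, and our Proposition \ref{scalar} is an elliptic counterpart of that estimate. The reduction to even dimensions and the deduction of Corollary \ref{cor} also follow \cite{MWXYZ1}.

\subsection{Organization of the article}

The three steps occupy \S\,\ref{s2}, \S\,\ref{s3}, and \S\,\ref{s4}. The curvature hypothesis enters only in \S\,\ref{s4}.

We may assume that $M$ is connected. We put $\Gamma=\pi_1(M)$, denote its identity by $e$, and fix a bounded Borel set $F\subset\Mt$ that meets each $\Gamma$-orbit exactly once. Constants $C$ and $C_\ell$ may differ from one occurrence to the next.

\section{Bounded Cocycles}\label{s2}

In this section, we express a bounded cocycle through a curvature form. In \S\,\ref{s2.1}, we state the facts we need about bounded cohomology. In \S\,\ref{s2.2}, we turn a cocycle into an invariant functional on a Grassmann algebra. In \S\,\ref{s2.3}, we construct the connection.

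\subsection{Duality and the mapping theorem}\label{s2.1}

A class in $H^n(M)$ is \emph{bounded} if it contains a cocycle that is bounded on the set of singular simplices. By a \emph{bounded $n$-cocycle of $\Gamma$} we mean a bounded alternating function $\phi\colon\Gamma^{n+1}\to\R$ that is invariant under diagonal left translation and satisfies
\begin{equation}\label{cocycle}
\sum_{i=0}^{n+1}(-1)^i\phi(\gamma_0,\dots,\widehat{\gamma_i},\dots,\gamma_{n+1})=0.
\end{equation}
Assign the number $\phi(\gamma_0,\dots,\gamma_n)$ to each singular simplex of $\Mt$ whose vertices lie in $\gamma_0F,\dots,\gamma_nF$. This gives an invariant cocycle on $\Mt$, and hence a class $[\phi]\in H^n(M)$.

\begin{theo}[Gromov]\label{gromov}
A class in $H_n(M)$ has simplicial norm zero if and only if it pairs to zero with every bounded class. Every bounded class in $H^n(M)$ equals $[\phi]$ for some bounded $n$-cocycle $\phi$ of $\Gamma$.
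\end{theo}

The first statement is the duality principle \cite[\S\,1.1]{G82}. The second is the mapping theorem \cite[\S\,3.1]{G82} followed by antisymmetrization. See also \cite[Chapters 4--6]{Fr}.

From here through the even dimensional case of \S\,\ref{s4.2}, we assume that $m$ is even and fix a bounded cocycle $\phi$ of even degree $n=2q\leqslant m$.

\subsection{A Grassmann algebra}\label{s2.2}

Take anticommuting variables $\theta_\gamma$ for $\gamma\in\Gamma\setminus\{e\}$, put $\theta_e=0$, and declare every product of more than $n$ variables to be zero. After ordering $\Gamma$, we get a monomial $\theta_I$ for each set $I\subseteq\Gamma\setminus\{e\}$ with at most $n$ elements. The sums
\begin{equation}
b=\sum_Ib_I\theta_I,\qquad b_I\in\mathbb{C},\qquad |b|=\sum_I|b_I|<\infty,
\end{equation}
form a unital Banach algebra $\Lambda$. Its even part $\B$ is commutative. The formula
\begin{equation}
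\gamma\cdot\theta_\eta=\theta_{\gamma\eta}-\theta_\gamma
\end{equation}
defines an action of $\Gamma$ on $\Lambda$ by degree preserving automorphisms of norm at most $2^n$.

Define a linear functional $\Phi\colon\B\to\mathbb{C}$ that vanishes in degrees less than $n$ by
\begin{equation}
\Phi(\theta_{\gamma_1}\cdots\theta_{\gamma_n})=\phi(e,\gamma_1,\dots,\gamma_n).
\end{equation}
It is well defined because $\phi$ is alternating, and continuous because $\phi$ is bounded.

\begin{prop}\label{functional}
The functional $\Phi$ is $\Gamma$-invariant, and
\begin{equation}\label{affine}
\Phi\big((\theta_{\gamma_1}-\theta_{\gamma_0})\cdots(\theta_{\gamma_n}-\theta_{\gamma_0})\big)=\phi(\gamma_0,\dots,\gamma_n).
\end{equation}
\end{prop}

\begin{proof}
Since $\theta_{\gamma_0}^2=0$, the product equals $\sum_{i=0}^n(-1)^i\theta_{\gamma_0}\cdots\widehat{\theta_{\gamma_i}}\cdots\theta_{\gamma_n}$. So \eqref{affine} is the identity \eqref{cocycle} at $(e,\gamma_0,\dots,\gamma_n)$. It follows that
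\[
\Phi\big(\gamma\cdot(\theta_{\gamma_1}\cdots\theta_{\gamma_n})\big)=\phi(\gamma,\gamma\gamma_1,\dots,\gamma\gamma_n)=\Phi(\theta_{\gamma_1}\cdots\theta_{\gamma_n}).\qedhere
\]
\end{proof}

\subsection{The connection}\label{s2.3}

Choose a real function $\chi\in C_c^\infty(\Mt)$ whose $\Gamma$-translates sum to $1$, and set
\begin{equation}
V(x)=\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}x)\,\theta_\gamma,\qquad a=V\,dV,\qquad\Omega=da=dV\wedge dV.
\end{equation}
Here the variables $\theta_\gamma$ commute with scalar differential forms. The forms $a$ and $\Omega$ take values in the degree two part of $\B$. Since $\B$ is commutative, $\Omega$ is the curvature of the connection $d+a$.

On a bounded subset of $\Mt$, only finitely many variables occur in $V$. Moreover, $V$ and $a$ are bounded on $\Mt$ together with all their covariant derivatives, because the supports of the translates of $\chi$ have bounded overlap. Reindexing the sum gives $V(\gamma x)=\gamma\cdot V(x)+\theta_\gamma$, and therefore
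\begin{equation}\label{gauge}
\gamma^*a=\gamma\cdot a+d\psi_\gamma,\qquad\text{where }\psi_\gamma=\theta_\gamma\,(\gamma\cdot V).
\end{equation}

\begin{prop}\label{derham}
The form $\Phi(\Omega^q)$ descends to a closed form on $M$ that represents $[\phi]$.
\end{prop}

\begin{proof}
Let $W$ be the space of finite real linear combinations of the $\theta_\gamma$, with the affine action $w\mapsto\gamma\cdot w+\theta_\gamma$. This action sends $\theta_\eta$ to $\theta_{\gamma\eta}$ and makes $V\colon\Mt\to W$ equivariant. The constant $n$-form $\omega=\Phi((dw)^n)$ on $W$ is closed and invariant, and $V^*\omega=\Phi(\Omega^q)$. Its integral over the affine simplex $[\theta_{\gamma_0},\dots,\theta_{\gamma_n}]$ is the left side of \eqref{affine}, so it equals $\phi(\gamma_0,\dots,\gamma_n)$.

A smooth simplex $\sigma$ of $\Mt$ with vertices in $\gamma_0F,\dots,\gamma_jF$ can be sent either to $V\circ\sigma$ or to $[\theta_{\gamma_0},\dots,\theta_{\gamma_j}]$. This gives two equivariant, augmentation preserving chain maps into the complex of smooth chains in finite dimensional subspaces of $W$. The source is free over $\R\Gamma$ and the target is acyclic, so the two maps are equivariantly chain homotopic. Integrating $\omega$ and using Stokes' theorem, we see that $\sigma\mapsto\int_\sigma\Phi(\Omega^q)$ differs from the cocycle defining $[\phi]$ by the coboundary of an invariant cochain.
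\end{proof}

\section{Twisted Dirac Operator}\label{s3}

In this section, we write the pairing of $[\phi]$ with $\Ah(TM)\cap[M]$ as a limit of supertraces. In \S\,\ref{s3.1}, we define the twisted Dirac operator and its symmetries. In \S\,\ref{s3.2}, we define the supertrace. In \S\,\ref{s3.3}, we apply the local index theorem.

\subsection{The operator and its symmetries}\label{s3.1}

Let $S=S^+\oplus S^-$ be the spinor bundle of $\Mt$, with connection $\nabla$, Clifford multiplication $c$, and Dirac operator $D$. The connection $\nabla+a$ on $S\otimes\B$ has the $\B$-linear Dirac operator
\begin{equation}
D_a=D+c(a).
\end{equation}

Since $\Mt$ is simply connected, its spin structure is unique. Hence each $\gamma\in\Gamma$ has a unitary lift $\widetilde\gamma$ to $S$ that preserves $\nabla$, $c$, and the grading; compare Rosenberg \cite[\S\,3B]{Ro}. We choose one lift for each $\gamma$. The lifts need not form an action, so $M$ need not be spin. Define
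\begin{equation}
T_\gamma(x)=\exp(-\psi_\gamma(x))\,(\widetilde\gamma\otimes\gamma)\colon S_x\otimes\B\longrightarrow S_{\gamma x}\otimes\B.
\end{equation}
By \eqref{gauge}, every smooth $\B$-valued function $b$ satisfies
\[
(d+\gamma^*a)\big(\exp(-\psi_\gamma)\,\gamma\cdot b\big)=\exp(-\psi_\gamma)\,\gamma\cdot(db+ab).
\]
So the bundle map $T_\gamma$ preserves $\nabla+a$, and its action on sections commutes with $D_a$.

\subsection{The supertrace}\label{s3.2}

A \emph{kernel} is a smooth section $K(x,y)\in\Hom(S_y,S_x)\otimes\B$ over $\Mt\times\Mt$. We call it \emph{invariant} if
\begin{equation}\label{inv}
K(\gamma x,\gamma y)=T_\gamma(x)K(x,y)T_\gamma(y)^{-1}\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
Composition with $D_a$ on either side is given, in local orthonormal frames $(\xi_i)$, by
\begin{equation}\label{compose}
\begin{split}
D_aK&=\sum_ic(\xi_i)\nabla^x_{\xi_i}K+c(a(x))K,\\
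KD_a&=-\sum_i(\nabla^y_{\xi_i}K)c(\xi_i)+Kc(a(y)).
\end{split}
\end{equation}
Let $\str$ denote the supertrace over $S$ alone. It takes values in $\B$, and we put
\begin{equation}
\tau(K)=\int_F\Phi\big(\str K(x,x)\big)\,dv(x).
\end{equation}

\begin{prop}\label{trace}
Every invariant kernel $K$ satisfies $\tau(D_aK+KD_a)=0$.
\end{prop}

\begin{proof}
Consider the $1$-form $J(\xi)=\Phi\big(\str(c(\xi)K(x,x))\big)$, where $\xi\in T_x\Mt$. For $x=y$, the factors $\exp(\pm\psi_\gamma)$ in \eqref{inv} cancel. Since $\Phi$ is invariant, $J$ descends to $M$.

Clifford multiplication is odd and $\B$ is commutative, so $\str(c(\xi)A)=-\str(Ac(\xi))$ for $A\in\operatorname{End}(S_x)\otimes\B$, and the same holds with $c(a)$ in place of $c(\xi)$. Hence, along the diagonal, \eqref{compose} gives
\[
\Phi\big(\str(D_aK+KD_a)\big)=\sum_i\Phi\Big(\str\big(c(\xi_i)(\nabla^x_{\xi_i}+\nabla^y_{\xi_i})K\big)\Big)=\operatorname{div}J.
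\]
The integral of $\operatorname{div}J$ over the closed manifold $M$ is zero.
\end{proof}

\subsection{Local index theorem}\label{s3.3}

We first recall the classical theory. Let $X$ be a Riemannian spin manifold of even dimension $m\geqslant2$. Let $D_E$ be its Dirac operator twisted by a complex vector bundle $E$ of finite rank, with a connection of curvature $\Omega_E$. For $d(x,y)$ less than the injectivity radius at $y$, there are unique smooth sections $\Theta_j(x,y)\in\Hom((S\otimes E)_y,(S\otimes E)_x)$ such that $\Theta_0(y,y)=1$ and the formal series
\[
(4\pi t)^{-m/2}\exp\big(-d(x,y)^2/4t\big)\sum_{j\geqslant0}t^j\Theta_j(x,y)
\]
is annihilated by $\partial_t+D_E^2$, acting in $x$. They solve ordinary differential equations along the geodesic from $y$ to $x$, and depend only on the geometry near that geodesic \cite[Theorem 2.26]{BGV}. Take a smooth cutoff $\rho$ that equals $1$ near $0$ and vanishes beyond some $r$ less than the injectivity radius, and put
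\begin{equation}\label{kt}
k_t(x,y)=\rho(d(x,y))\,(4\pi t)^{-m/2}\exp\big(-d(x,y)^2/4t\big)\sum_{j=0}^{m}t^j\Theta_j(x,y).
\end{equation}

\begin{theo}[{\cite[Theorems 2.30 and 4.1]{BGV}}]\label{local}
If $X$ is closed, the following hold as $t\to0$.
\begin{enumerate}
\item The difference between $k_t$ and the kernel of $\exp(-tD_E^2)$ tends to zero in $C^1(X\times X)$.
\item The $\operatorname{End}(E)$-valued form $\str k_t(x,x)\,dv(x)$ converges uniformly to the part of degree $m$ of $\Ah(TX)\wedge\exp(-\Omega_E/2\pi i)$.
\end{enumerate}
\end{theo}

The connection on $E$ need not be unitary. Indeed, (1) holds for every generalized Laplacian. Statement (2) amounts to polynomial identities in the jets of the connection matrix, and such identities extend from skew-Hermitian to complex matrices.

We now return to $\Mt$ and $D_a$.

\begin{prop}\label{almost}
There are $r>0$ and invariant kernels $k_t$, supported in $\{d(x,y)\leqslant r\}$, such that as $t\to0$,
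\begin{gather}
\sup_{x\in\Mt,\,y\in F}\big|(k_tD_a-D_ak_t)(x,y)\big|\longrightarrow0,\label{comm}\\
\tau(k_t)\longrightarrow\frac{1}{q!\,(-2\pi i)^q}\big\langle[\phi],\Ah^{[m-n]}(TM)\cap[M]\big\rangle.\label{limit}
\end{gather}
\end{prop}

\begin{proof}
Over a bounded open subset of $\Mt$, the form $a$ takes values in a finite dimensional unital subalgebra $E\subseteq\B$. There $D_a$ restricts to an ordinary twisted Dirac operator on $S\otimes E$. By uniqueness, its coefficients $\Theta_j$ commute with multiplication by elements of $E$, so they lie in $\Hom(S_y,S_x)\otimes E$. Uniqueness also shows that they do not change when $E$ is enlarged, and that they satisfy \eqref{inv}, since $T_\gamma$ commutes with $D_a$. As $\Mt$ has positive injectivity radius, \eqref{kt} defines invariant kernels $k_t$ on $\Mt$.

We claim that, locally uniformly,
\begin{equation}\label{claim}
\begin{gathered}
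k_tD_a-D_ak_t\longrightarrow0,\\
\str k_t(x,x)\,dv(x)\longrightarrow\big(\Ah(T\Mt)\wedge\exp(-\Omega/2\pi i)\big)^{[m]}.
\end{gathered}
\end{equation}
Away from the diagonal, the Gaussian factor makes $k_t$ and its derivatives tend to zero. To treat a point $(y,y)$, embed a small ball around $y$ isometrically in a sphere $X$ with a suitable metric, and extend $a$ to an $E$-valued form on $X$ by a cutoff. Near $(y,y)$, the kernels \eqref{kt} of $X$ and of $\Mt$ coincide. On $X$ the heat operator commutes with the Dirac operator, so Theorem \ref{local} gives both limits in \eqref{claim}.

The pairs with $y\in\overline F$ and $d(x,y)\leqslant r$ form a compact set, so \eqref{comm} follows. For \eqref{limit}, apply $\Phi$ to the second limit in \eqref{claim}. Only the term of the exponential containing $\Omega^q$ survives. Now integrate over $F$ and use Proposition \ref{derham}.
\end{proof}

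\section{Vanishing under Positive Scalar Curvature}\label{s4}

In this section, we bring in the curvature hypothesis. In \S\,\ref{s4.1}, we invert $D_a$ on bounded sections. In \S\,\ref{s4.2}, we prove Theorem \ref{main}, and in \S\,\ref{s4.3}, we deduce Corollary \ref{cor}.

\subsection{Invertibility on bounded sections}\label{s4.1}

Assume that the scalar curvature satisfies $\Sc\geqslant4\kappa>0$. Let $\CC$ be the space of smooth sections $u$ of $S$ for which all the norms
\[
\|u\|_\ell=\max_{0\leqslant j\leqslant\ell}\,\sup_{\Mt}|\nabla^ju|,\qquad\ell\geqslant0,
\]
are finite. Define $\CC_\B$ in the same way for $S\otimes\B$, using the pointwise norm $|\sum_Iu_I\theta_I|=\sum_I|u_I|$.

\begin{prop}\label{scalar}
The operator $D\colon\CC\to\CC$ is bijective, and $\|D^{-1}f\|_\ell\leqslant C_\ell\|f\|_\ell$ for all $\ell\geqslant0$.
\end{prop}

\begin{proof}
Let $\Delta$ be the nonnegative Laplacian on functions. The Lichnerowicz formula $D^2=\nabla^*\nabla+\Sc/4$ gives
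\begin{equation}\label{bochner}
\tfrac12\Delta|u|^2=\operatorname{Re}\langle\nabla^*\nabla u,u\rangle-|\nabla u|^2\leqslant|D^2u|\,|u|-\kappa|u|^2.
\end{equation}

Let $f\in\CC$, and exhaust $\Mt$ by bounded smooth domains $U_j$. Since $\nabla^*\nabla+\Sc/4$ is positive, the equation $D^2u_j=f$ has a smooth solution on $\overline{U_j}$ that vanishes on the boundary. At an interior maximum of $|u_j|^2$, the left side of \eqref{bochner} is nonnegative. Hence $|u_j|\leqslant\|f\|_0/\kappa$ on $U_j$. At distance at least $1$ from $\partial U_j$, interior $W^{\ell+2,p}$ estimates with $p>m$ then bound the derivatives of $u_j$ up to order $\ell+1$ by $C_\ell\|f\|_\ell$. The constants are uniform because $M$ is compact. So a subsequence converges smoothly on compact sets to a section $u$ with $D^2u=f$ and $\|u\|_{\ell+1}\leqslant C_\ell\|f\|_\ell$. Thus $Du$ is a preimage of $f$ with the required bounds.

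For injectivity, let $u\in\CC$ satisfy $Du=0$, and put $h=|u|^2$. Then $\Delta h\leqslant-2\kappa h$ by \eqref{bochner}. Choose $x_j\in F$ and $\gamma_j\in\Gamma$ with $h(\gamma_jx_j)\to\sup h$. A subsequence of $h\circ\gamma_j$ converges in $C^2$ on compact sets. The limit satisfies the same inequality and attains its maximum, equal to $\sup h$, at a point of $\overline F$. At that point we get $0\leqslant-2\kappa\sup h$, so $u=0$.
\end{proof}

An estimate in the supremum norm passes to vector valued sections, and this gives the inverse of $D_a$.

\begin{prop}\label{twisted}
The operator $D_a\colon\CC_\B\to\CC_\B$ is bijective, and its inverse $G$ satisfies $\|Gf\|_\ell\leqslant C_\ell\|f\|_\ell$ for all $\ell\geqslant0$.
\end{prop}

\begin{proof}
Given $f=\sum_If_I\theta_I\in\CC_\B$, put $u_I=D^{-1}f_I$. For every finitely supported family of complex numbers with $|\lambda_I|\leqslant1$, Proposition \ref{scalar} gives
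\[
\Big\|\sum_I\lambda_Iu_I\Big\|_\ell\leqslant C_\ell\Big\|\sum_I\lambda_If_I\Big\|_\ell\leqslant C_\ell\|f\|_\ell.
\]
Fix $x\in\Mt$, an order $j\leqslant\ell$, and one component of the tensors $\nabla^ju_I(x)$ in an orthonormal basis. Choose the $\lambda_I$ to cancel the phases of this component on larger and larger finite sets of indices. Summing over the finitely many components, we obtain
\[
\sum_I|\nabla^ju_I(x)|\leqslant C_\ell\|f\|_\ell.
\]
These bounds hold for all $x$ and $\ell$. By Taylor's formula, $\sum_Iu_I\theta_I$ is therefore a smooth section of $S\otimes\B$ that can be differentiated termwise. Thus $D$ is bijective on $\CC_\B$, and $D^{-1}$ is bounded in each norm and preserves the degree in the variables $\theta_\gamma$.

The operator $c(a)$ is bounded in each norm and raises this degree by two. Hence $P=D^{-1}c(a)$ satisfies $P^{q+1}=0$, and $D_a=D(1+P)$ has the inverse
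\[
G=\sum_{j=0}^q(-P)^jD^{-1}.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}\label{s4.2}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $m$ is even. The class $\Ah^{[k]}(TM)$ is zero unless $4$ divides $k$, so we may assume that $n=m-k$ is even. Let $\phi$ be any bounded $n$-cocycle of $\Gamma$, and let $k_t$ be given by Proposition \ref{almost}. By Theorem \ref{gromov} and \eqref{limit}, it suffices to show that $\tau(k_t)\to0$.

Apply $G$ in the first variable to define $K_t=Gk_t$, that is,
\[
K_t(\cdot,y)v=G\big(k_t(\cdot,y)v\big),\qquad v\in S_y\otimes\B.
\]
The kernel $k_t$ is smooth and supported in $\{d(x,y)\leqslant r\}$, so $k_t(\cdot,y)$ depends smoothly on $y$ in each norm $\|\cdot\|_\ell$. By Proposition \ref{twisted}, $K_t$ is a smooth kernel, and derivatives in $y$ commute with $G$. Each $T_\gamma$ preserves $\CC_\B$, because $\psi_\gamma$ and all its derivatives are bounded. Since $D_a$ is $\B$-linear and commutes with $T_\gamma$, the same is true of $G$. Hence $K_t$ is invariant. With $R_t=k_tD_a-D_ak_t$, we have
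\begin{equation}
D_aK_t=k_t,\qquad K_tD_a=G(k_tD_a)=k_t+GR_t.
\end{equation}
Proposition \ref{trace} now gives $2\tau(k_t)=-\tau(GR_t)$. By the continuity of $\Phi$, Proposition \ref{twisted} with $\ell=0$, and \eqref{comm},
\begin{equation}
|\tau(k_t)|\leqslant C\sup_{y\in F}\big|(GR_t)(y,y)\big|\leqslant C\sup_{x\in\Mt,\,y\in F}|R_t(x,y)|\longrightarrow0.
\end{equation}
This proves the theorem in even dimensions.

Now suppose that $m$ is odd, and let $\beta\in H^{m-k}(M)$ be a bounded class. Take a closed oriented hyperbolic $3$-manifold $N$. Its simplicial volume is positive \cite[\S\,1.2]{G82}, so there is a bounded class $\nu\in H^3(N)$ with $\langle\nu,[N]\rangle=1$. The product $M\times N$ has even dimension and spin universal cover, and it has positive scalar curvature once the metric of $N$ is scaled up enough. The class $\beta\times\nu$ is bounded, and $\Ah(TN)=1$. By the even dimensional case,
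\[
\big\langle\beta,\Ah^{[k]}(TM)\cap[M]\big\rangle=\pm\big\langle\beta\times\nu,\Ah^{[k]}(T(M\times N))\cap[M\times N]\big\rangle=0.
\]
Theorem \ref{gromov} finishes the proof.
\end{proof}

\subsection{Nonnegative scalar curvature}\label{s4.3}

\begin{proof}[Proof of Corollary \ref{cor}]
If $M$ carries some metric of positive scalar curvature, Theorem \ref{main} applies. If it carries none, then every metric of nonnegative scalar curvature on $M$ is Ricci-flat, by a theorem of Bourguignon; see Kazdan-Warner \cite{KW}. In that case $\Gamma$ is virtually abelian by Cheeger-Gromoll \cite{CG}. Such a group is amenable, so its bounded cohomology vanishes in positive degrees \cite[\S\,3.0]{G82}, and Theorem \ref{gromov} gives $\|[M]\|_{\ell^1}=0$. The aspherical case is included because contractible manifolds are spin.
\end{proof}

\end{document}
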